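# A short proof of the linear–logarithmic dichotomy for block gluing in Hom shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gangloff, Hellouin de Menibus and Oprocha proved that the gluing gap of a two-dimensional Hom shift is either $\Theta(n)$ or $O(\log n)$, and that $\Theta(\log n)$ occurs. We give a short, self-contained proof. The logarithmic upper bound, which is the main difficulty, follows from a single recurrence $T(2n)\le T(n)+C$.

## 1. Introduction

Let $G$ be a finite connected undirected graph with vertex set $V$ and at least one edge. Loops are allowed, and $\sim$ denotes adjacency. The *Hom shift* $X_G$ is the set of graph homomorphisms from the square grid $\mathbb Z^2$ to $G$. An *$n$-block* is an $n\times n$ pattern that occurs in an element of $X_G$.

The shift is *$(f,\theta)$-phased block gluing* if the following holds for every $n$. Any two $n$-blocks, placed at $\ell^\infty$-distance at least $f(n)$, extend to a common element of $X_G$ after the second is translated by some vector of $\ell^\infty$-norm less than $\theta$. The *phase* is the least integer $\theta\ge1$ for which such an $f$ exists. The *gap function* $\gamma_G$ is the least $f$ for that $\theta$.

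We prove the main theorem of [GHO], including its criterion in terms of the square cover, whose definition is recalled in Section 2.

**Theorem** (Gangloff, Hellouin de Menibus, Oprocha).

1. *If the square cover of $G$ is infinite, then $\gamma_G(n)=\Theta(n)$.*
2. *If it is finite, then $\gamma_G(n)=O(\log n)$.*
3. *There is a graph $K$, without loops, such that $\gamma_K(n)=\Theta(\log n)$.*

### Previous work

Chandgotia and Marcus [CM] related block gluing to distances between walks. They proved that the gap is bounded or linear when $G$ has no non-backtracking closed walk of length four. The theorem above treats all graphs, and it refutes the conjecture of Pavlov and Schraudner that the gap is always bounded or linear (see [CM, §6.3]).

It has since been shown that the alternative between (1) and (2) is undecidable [CGHO], and that general shifts of finite type have no such dichotomy [ST]. Both papers quote the theorem from [GHO]. I know of no other proof of it.

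### What is new

The contribution is a simpler proof of (2). The proof in [GHO, §§4–6] passes to the square cover and contracts powers of a single simple cycle by repeated halving. To reach arbitrary walks, it encodes closed walks as trees of simple cycles ("cacti") and removes the leaves level by level, one type of cycle at a time. The halving must then be carried out with other cycles inserted along the walk, and their positions must be tracked and corrected at every stage.

Here the induction runs over *all pairs of homotopic walks of equal length*. One modification of bounded size in the middle of each walk splits such a pair into two homotopic pairs of at most half the length. These two pairs are then treated simultaneously (Lemma 3). This removes the cacti, the inserted cycles, the decomposition into simple cycles and all lifting to a cover.

For (3) we use a 13-vertex graph in place of the 16-vertex graph of [GHO]. If one loop is allowed, seven vertices suffice.

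Several ingredients are borrowed. The graph of walks comes from [CM]. From [GHO] come the relation $\to$ below (essentially their $\mathcal R_0$), the use of backtracks as working space that can be moved and duplicated, and the ideas behind both lower bounds. Everything we use is proved here.

## 2. Walks, homotopy and the linear case

A *walk* of length $|p|=n$ is a sequence $p=(p_0,\dots,p_n)$ of vertices with $p_i\sim p_{i+1}$. We write $\bar p$ for its reverse. If $q$ starts where $p$ ends, $pq$ is their concatenation, of length $|p|+|q|$. A *backtrack* is a walk $(\alpha,\beta,\alpha)$. A *zigzag* is a walk $(\alpha,\beta,\alpha,\beta,\dots)$ along one edge.

For $n\ge1$, let $\Delta_n$ be the graph whose vertices are the walks of length $n$, with $p$ adjacent to $q$ when $p_i\sim q_i$ for all $i$. Let $d$ be its distance and $D(n)$ its diameter. In Section 5 we check that
$$D(n)-2\le\gamma_G(n+1)\le 2D(n)+|V|.$$
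It therefore suffices to prove the theorem with $D$ in place of $\gamma_G$.

Consecutive length-$n$ subwalks of a longer walk are adjacent in $\Delta_n$. We call this *sliding*. Given $p$ and $q$, slide along $prq$, where $r$ is a shortest walk from the end of $p$ to the start of $q$. This shows that $D(n)\le n+|V|$.

Two walks are *homotopic*, written $p\simeq q$, if they are related by a sequence of the following replacements of subwalks:

- **(H1)** inserting or deleting a backtrack: $(\alpha)\leftrightarrow(\alpha,\beta,\alpha)$;
- **(H2)** changing one interior vertex: $(\alpha,\beta,\omega)\leftrightarrow(\alpha,\beta',\omega)$.

This notion is standard; see for example [CS]. Homotopy preserves endpoints and the parity of the length, it respects concatenation, and $p\bar p\simeq(p_0)$.

In the presence of (H1), allowing (H2) is the same as allowing the insertion and deletion of closed walks of length four. So the homotopy classes of walks from a fixed vertex are the vertices of the *square cover* of [GHO]. We only need to know whether there are finitely many. Since $G$ is finite and connected, this holds exactly when there is an $R$ such that

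$$\text{every walk is homotopic to a walk of length at most }R.\tag{F}$$

**Proposition 1.** *If the square cover is infinite, then $D(n)\ge (n-1)/2$. Hence $D(n)=\Theta(n)$.*

*Proof.* Since (F) fails for every $R$, there are arbitrarily long walks that are shortest in their homotopy class. Their prefixes have the same property, so there is such a walk $p$ of length $n$. Let $q$ be a zigzag of length $n$, and let $m=d(p,q)$.

A shortest path from $p$ to $q$ in $\Delta_n$ is a homomorphism from the grid $[0,m]\times[0,n]$ to $G$ with left side $p$ and right side $q$. Call its bottom side $a$ and its top side $b$. Applying (H2) across the unit squares, one at a time, gives $pb\simeq aq$. Thus $p\simeq aq\bar b$. Since $q$ is homotopic to a walk of length at most $1$, we get $n\le 2m+1$. ∎

## 3. The logarithmic upper bound

### Moves with fixed endpoints

For walks $p,q$ with the same endpoints and the same length $n$, write
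$$p\to q\quad\text{if}\quad p_i\sim q_{i+1}\ \text{ for all }0\le i<n.$$
This relation has three immediate properties.

- It is reflexive, and it respects concatenation: $p\to p'$ and $q\to q'$ imply $pq\to p'q'$.
- It includes (H2): $(\alpha,\beta,\omega)\to(\alpha,\beta',\omega)$.
- It moves a backtrack any distance: $ps'\to sp$ for any backtracks $s=(p_0,\alpha,p_0)$ and $s'=(p_n,\beta,p_n)$. Indeed, $(p_0,p_1,\dots,p_n,\beta)$ and $(\alpha,p_0,\dots,p_{n-1},p_n)$ are adjacent term by term.

Say that $u$ and $v$ are *one step apart* if $u\to w$ and $v\to w$ for some $w$. This relation is symmetric and reflexive, respects concatenation, and holds whenever $u\to v$. Let $\rho(p,q)$ be the least number of steps from $p$ to $q$, or $\infty$ if there is no such sequence of steps.

If $u\to w$ and $v\to w$ have length $n\ge1$, then $(w_1,\dots,w_n,w_{n-1})$ is a common neighbour of $u$ and $v$ in $\Delta_n$. Therefore
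$$d(p,q)\le2\rho(p,q).\tag{3.1}$$
Steps in two parts of a walk can be taken simultaneously, so
$$\rho(pq,p'q')\le\max\{\rho(p,p'),\rho(q,q')\}.\tag{3.2}$$
Fix one backtrack at each vertex. In a concatenation, the letter $t$ denotes the fixed backtrack at the appropriate vertex. Moving $k$ backtracks one at a time gives
$$\rho(t^kp,\,pt^k)\le k.\tag{3.3}$$

For the rest of this section, assume (F), with $R$ even.

### A bounded reserve of backtracks suffices

**Lemma 2.** *There is a $k\ge1$ such that $\rho(t^kp,t^kq)<\infty$ for all homotopic walks $p,q$ of equal length.*

*Proof.* Write $u\approx v$ for $\rho(u,v)<\infty$. This is an equivalence relation that respects concatenation.

If $u\simeq v$, then $t^iu\approx t^jv$ for some $i,j\ge0$. For (H2) this holds with $i=j=0$. For (H1) it holds because $xsy\to txy$ when $s$ is a backtrack. It extends to sequences of replacements because $i$ and $j$ may be increased by the same amount.

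There are finitely many walks of length at most $R+1$. Hence a single $k\ge1$ satisfies
$$t^ku\approx t^{\,k+(|u|-|v|)/2}\,v\qquad\text{whenever }u\simeq v\text{ and }|v|\le|u|\le R+1.\tag{$*$}$$

Now let $p\simeq q$ have equal length. If $|p|>R$, use (F) and $(*)$ to shorten the prefix of $p$ of length $R+1$, and repeat. The number of leading backtracks only increases. We obtain $t^kp\approx t^{k+i}u$ with $i\ge0$, $u\simeq p$ and $|u|\le R$. Likewise $t^kq\approx t^{k+j}v$ with $j\ge0$, $v\simeq q$ and $|v|\le R$. Since $u\simeq v$ and $2i+|u|=2j+|v|$, one more use of $(*)$ gives $t^{k+i}u\approx t^{k+j}v$. ∎

Fix this $k$, and put
$$\delta(p,q)=\rho(t^kp,t^kq),\qquad T(n)=\max\{\delta(p,q):\ p\simeq q,\ |p|=|q|\le n\}.$$
By Lemma 2, $T(n)$ is finite. Also $T(1)=0$.

The distance $\delta$ obeys two rules. First, to change a subwalk we can carry the reserve $t^k$ to it, make the change, and carry the reserve back. By (3.2) and (3.3),
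$$\delta(xuy,\,xvy)\le\delta(u,v)+2k.\tag{3.4}$$
Second, an additional reserve lets us work on two parts at once. By (3.2),
$$\delta(xt^ky,\,x't^ky')\le\max\{\delta(x,x'),\delta(y,y')\}.\tag{3.5}$$

### Halving

**Lemma 3.** *Let $L=2R+2k$ and $C=2T(L)+4k$. Then $T(2n)\le T(n)+C$ for all $n\ge1$.*

*Proof.* Let $p\simeq q$ have length $N\le2n$. If $N\le L$, then $\delta(p,q)\le T(L)\le C$.

Otherwise write $N-L=\ell_1+\ell_2$, with $\ell_1$ even and $0\le \ell_1,\ell_2\le (N-L)/2+1$. Then
$$\ell_i+R\le N/2-k+1\le n\qquad(i=1,2).$$

Cut $p=xuy$ with $|x|=\ell_1$, $|u|=L$ and $|y|=\ell_2$. The walks $\bar x$ and $xu$ have even length. Shortening them by (F) and then padding with backtracks, we find walks
$$a\simeq\bar x,\qquad b\simeq xu,\qquad |a|=|b|=R.$$
The walk $at^kb$ has length $L$ and is homotopic to $\bar xxu\simeq u$. Replace $u$ by it. With $p'=xa$ and $p''=by$, rule (3.4) gives
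$$\delta(p,\ p't^kp'')\le T(L)+2k,\qquad\text{where }\ p'\simeq(p_0)\ \text{ and }\ p''\simeq p.$$
The same construction applied to $q$ gives
$$\delta(q,\ q't^kq'')\le T(L)+2k,\qquad\text{where }\ q'\simeq(q_0)\ \text{ and }\ q''\simeq q.$$

Since $p_0=q_0$, the walks $p'$ and $q'$ are homotopic, and both have length $\ell_1+R\le n$. Since $p\simeq q$, the walks $p''$ and $q''$ are homotopic, and both have length $\ell_2+R\le n$. By (3.5),
$$\delta(p't^kp'',\ q't^kq'')\le T(n).$$
Adding the three estimates proves the lemma. ∎

**Proposition 4.** *If the square cover is finite, then $D(n)=O(\log n)$.*

*Proof.* Lemma 3 gives $T(n)\le C\lceil\log_2n\rceil$.

Let $p$ have length $n$, and let $r$ be a shortest walk homotopic to $p$. Then $|r|\le R$, and $rt^j$ has length $n$ for some $j\ge0$. Deleting the first $2k$ vertices of walks preserves their adjacency, so (3.1) gives
$$d(p,rt^j)\le d(t^kp,\,t^krt^j)\le2T(n).$$
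Sliding $|r|$ places along $rt^{j+R}$ turns $rt^j$ into a zigzag. The zigzags form a copy of $\Delta_1$ in $\Delta_n$, so any two are at distance at most $D(1)$. Hence
$$D(n)\le4C\lceil\log_2n\rceil+2R+D(1).\qquad∎$$

## 4. A graph with logarithmic gap

Let $K$ consist of

- a hexagon with vertices $c_i$ ($i\in\mathbb Z/6$) and edges $c_ic_{i+1}$;
- a path $(z_0,z_1,\dots,z_6)$ with two chords $z_0z_3$ and $z_3z_6$;
- the spokes $z_jc_j$ for $0\le j\le6$, where $c_6=c_0$.

**Proposition 5.** *For the graph $K$, $D(n)=\Theta(\log n)$.*

*Proof. Upper bound.* By (H1) and (H2), one side of a four-cycle is homotopic to the walk along the other three sides. In any walk, make the following replacements in order, in whichever direction the edge is traversed:

1. replace each hexagon edge $(c_j,c_{j+1})$, $0\le j\le5$, by $(c_j,z_j,z_{j+1},c_{j+1})$;
2. replace the spoke $(c_0,z_6)$ by $(c_0,z_0,z_3,z_6)$;
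3. replace the chords by $(z_0,z_1,z_2,z_3)$ and $(z_3,z_4,z_5,z_6)$.

The resulting walk lies in the tree formed by the path and the six remaining spokes. Deleting backtracks reduces it to a simple path. So (F) holds, and Proposition 4 applies.

*Lower bound.* A *run* is a walk $(c_i,c_{i+1},c_{i+2},\dots)$ going forwards around the hexagon. Let $\lambda(p)$ be the largest number of terms in a subwalk of $p$ that is a run, with $\lambda(p)=0$ if $p$ avoids the hexagon. We claim that
$$\lambda(q)\ge\tfrac12(\lambda(p)-7)\qquad\text{whenever $p$ and $q$ are adjacent in }\Delta_n.\tag{4.1}$$

Consider a longest run in $p$. Shift the indices of both walks so that $p_i=c_i$ for $i$ in the corresponding interval $I$. For $i\in I$, the vertex $q_i$ is $c_{i+1}$, or $c_{i-1}$, or some $z_j$ with $j\equiv i\pmod 6$.

The only common neighbour of $c_{i-1}$ and $c_{i+1}$ is $c_i$. Hence, within $I$,
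$$q_i=c_{i+1}\ \Longrightarrow\ q_{i-1}=c_i,\qquad\qquad q_i=c_{i-1}\ \Longrightarrow\ q_{i+1}=c_i.$$
So $q|_I$ consists of a run, then a walk among the $z_j$, then another run. Any of the three parts may be empty.

In the middle part, each step changes $j$ by $\pm1$ or $\pm3$, and the change must be $1$ modulo $6$. Thus $j$ increases at every step, and this part has at most seven terms. One of the two runs therefore has at least $(\lambda(p)-7)/2$ terms, proving (4.1).

By (4.1), the quantity $\lambda+7$ drops by a factor of at most two along an edge of $\Delta_n$. It equals $n+8$ on a run of length $n$, and $7$ on a zigzag along $z_0z_1$. Hence $D(n)\ge\log_2\frac{n+8}{7}$. ∎

**Remark.** A seven-vertex example consists of a triangle $c_i$ ($i\in\mathbb Z/3$), a path $(z_0,\dots,z_3)$, the chord $z_0z_3$, a loop at $z_0$, and the spokes $z_jc_j$ for $0\le j\le 3$. The proof of the lower bound is the same, with $4$ in place of $7$. For the upper bound, step 2 replaces $(c_0,z_3)$ by $(c_0,z_0,z_0,z_3)$. The three steps leave a tree with one loop. A walk there without backtracks uses the loop at most once, so (F) holds.

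## 5. From walks to blocks

It remains to prove the comparison announced in Section 2. Versions of it appear in [CM] and [GHO].

**Lemma 6.** *The phase of $X_G$ is $2$ if $G$ is bipartite, and $1$ otherwise. For all $n\ge1$,*
$$D(n)-2\le\gamma_G(n+1)\le2D(n)+|V|.$$

*Proof. Upper bound and phase.* Place two $(n+1)$-blocks $P,Q$ at distance $m\ge2D(n)+|V|$. By the symmetries of the grid, we may assume that $P$ ends in column $0$, and that $Q$ begins in column $m$ and occupies rows $0,\dots,n$. Choose $\phi\in X_G$ containing $P$ in its position. Let $p=(\phi(0,0),\dots,\phi(0,n))$, and let $q$ be the first column of $Q$.

Padding a shortest path with backtracks gives a walk from $p$ to $q$ in $\Delta_n$ of length $m$ or $m+1$. If $G$ is not bipartite, we can make the length exactly $m$. Indeed, sliding around an odd cycle of $G$ gives a closed walk in $\Delta_n$ of odd length at most $|V|$. So $p$ and $q$ are joined by walks of both parities and of length at most $2D(n)+|V|$.

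Continue the chosen walk in $\Delta_n$ through the columns of $Q$, and then indefinitely in any way. This defines $\psi(i,j)$ for $i\ge0$ and $0\le j\le n$. Put $\psi=\phi$ on the columns $i\le0$. Complete the columns $i=1,2,\dots$ in turn by
$$\psi(i,j)=\psi(i-1,j-1)\quad(j>n),\qquad\psi(i,j)=\psi(i-1,j+1)\quad(j<0).$$
Each new column is a walk that is adjacent term by term to the previous column, so $\psi\in X_G$. It contains $P$, and it contains $Q$ translated by at most one column. No translation is needed if $G$ is not bipartite.

If $G$ is bipartite, the phase is not $1$, because a vertex cannot occur at two sites an odd distance apart in the same row. This determines the phase and proves the upper bound.

*Lower bound.* Every walk of length $n$ is the first column of some $(n+1)$-block and the last column of another. To see this, extend it to a bi-infinite walk $w$ and consider the configuration $(i,j)\mapsto w_{i+j}$.

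Given walks $p,q$ of length $n$, place a block ending in $p$ and, to its right, a block beginning with $q$. Put them in the same rows at distance $\gamma_G(n+1)$, and glue them. Since the phase is at most $2$, the segment carrying $q$ is reached from the segment carrying $p$ by at most $\gamma_G(n+1)+2$ horizontal or vertical unit translations. Each translation follows an edge of $\Delta_n$. Hence $d(p,q)\le\gamma_G(n+1)+2$. ∎

By Lemma 6, Propositions 1, 4 and 5 give parts (1), (2) and (3) of the theorem. ∎

## References

**[CGHO]** N. Chandgotia, S. Gangloff, B. Hellouin de Menibus and P. Oprocha, *Undecidability of the block gluing classes of homshifts*, arXiv:2507.21342.

**[CM]** N. Chandgotia and B. Marcus, *Mixing properties for hom-shifts and the distance between walks on associated graphs*, Pacific J. Math. 294 (2018), no. 1; arXiv:1607.08357.

**[CS]** T. Chih and L. Scull, *Fundamental groupoids for graphs*, arXiv:2007.06438.

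**[GHO]** S. Gangloff, B. Hellouin de Menibus and P. Oprocha, *Short-range and long-range order: a transition in block-gluing behavior in Hom shifts*, J. Anal. Math., doi:10.1007/s11854-025-0396-x; arXiv:2211.04075.

**[ST]** V. Salo and I. Törmä, *Two block gluing constructions*, arXiv:2605.31237.
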